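\documentclass[reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage{hyperref}
\usepackage[all]{xy}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\supp}{supp}

\newcommand{\C}{{\mathscr{C}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\FI}{{\mathrm{FI}}}
\newcommand{\VI}{{\mathrm{VI}}}
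\newcommand{\OI}{{\mathrm{OI}}}
\newcommand{\SI}{{\mathrm{SI}}}
\newcommand{\VIC}{{\mathrm{VIC}}}
\newcommand{\fg}{\mbox{-\rm{mod}}}
\newcommand{\fd}{\mbox{-\rm{fdmod}}}
\newcommand{\gen}{\mbox{-\rm{gen}}}

\title{Nakayama functors and smooth representations of oligomorphic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the category of finite closed sets of an oligomorphic group, we determine, over any field, when the Nakayama functor is an equivalence from generic modules to finite-dimensional modules. No noetherian or self-injectivity hypothesis is made. We show that the representation-theoretic conditions of our criterion always hold in characteristic zero if partial automorphisms extend to finite sets. For structures with no algebraicity and weak elimination of imaginaries, we show that finitely generated generic modules have finite length over every field, and that the equivalence holds exactly when the trivial representation is injective. As an application we describe the generic categories of SI-modules and VIC-modules in characteristic zero.
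\end{abstract}

\maketitle

\section{Introduction}

Answering a question of Nagpal \cite{nagpal}, Gan, Li and Xi \cite{glx} proved that in characteristic zero the Nakayama functor $\nu$ induces an equivalence
\begin{equation*}
\C\fg/\C\fd \xrightarrow{\quad\sim\quad} \C\fd
\end{equation*}
when $\C$ is $\VI_q$, or $\FI_\Gamma$ for a finite group $\Gamma$. The case of $\FI$ is due to Sam and Snowden \cite{ss}. The general theorem behind this, \cite[Theorem 3.6]{glx}, assumes that $\C$ is locally noetherian and locally self-injective, and it describes the quotient by $\Ker(\nu)$. To apply it one must verify both hypotheses and compute the kernel, and this has been done one category at a time \cite{gl, nagpal}. Di, Li, Liang and Xu \cite{dllx} later identified such quotients with categories of smooth representations. Using \cite{gs, pol}, they also treated $\OI$ and some categories of abelian $p$-groups.

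Our aim is to obtain the equivalence without assuming any of these three inputs. The categories $\FI_\Gamma$, $\VI_q$ and $\OI$ all consist of the finite closed sets of an oligomorphic group $G$, and we work with an arbitrary category $\C$ of this kind. Write $\C\gen$ for the category of finitely generated $\C$-modules modulo torsion. We prove the following.
\begin{enumerate}
\item Over any field, $\nu:\C\gen\to\C\fd$ is an equivalence if and only if (A) permutation modules have no higher cohomology, (B) every irreducible smooth representation embeds in a permutation module, and (W) $G$ weakly eliminates imaginaries (Theorem \ref{main}). Without (W) there is still an equivalence, with a different target (Theorem \ref{criterion}).
\item In characteristic zero, (A) and (B) hold for every $G$ with the extension property for partial automorphisms, or EPPA (Theorem \ref{eppa}).
\item Suppose that $G$ has no algebraicity and satisfies (W). Over every field, the objects of $\C\gen$ have finite length and the simple ones can be classified. Moreover, $\nu$ is an equivalence if and only if the trivial representation is injective (Theorem \ref{relational}).
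\end{enumerate}
This gives the equivalence for symplectic, unitary and quadratic spaces over finite fields. It also gives it for graphs, hypergraphs and tournaments, where the hypotheses of \cite{glx} are unavailable: the category of graphs, for instance, is not locally noetherian.

Even the finite length statements in (2) and (3) appear to be new. The ascending chain condition for permutation modules of oligomorphic groups is a question of Camina and Evans \cite{ce}; see also \cite{bfkm, evans}. The strongest earlier results that we know are those of Yang, Boja\'nczyk and Klin \cite{ybk}. They prove finite length in characteristic zero for structures approximated by finite ones with boundedly many orbits, which include the classical geometries and the random graph. Over any field they prove it for free amalgamation classes of arity at most two, possibly with a generic order. Result (2) needs no bound on orbits, and (3) removes both the free amalgamation and the restriction on arity. The classification in (3) extends that of Nagpal \cite{nagpal2} for $\FI$. The classification that results from (2) is the smooth counterpart of Tsankov's classification of unitary representations \cite{tsankov}.

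The method is to compute $\nu$ on the category $\rep(G)$ of finitely generated smooth representations, through the diagram
\begin{equation*}
\xymatrix{
\C\fg \ar[rr]^{\nu} \ar[d]_{\rm loc} && \C\fd \\
\C\gen \ar[rr]^{\sim} && \rep(G) \ar[u]_{\nu}
}
\end{equation*}
Given an indecomposable summand $I$ of a permutation module, let $L$ be the common kernel of all maps from $I$ to smaller such summands. By induction $I/L$ is well behaved. A cohomological argument then shows that $L$ is finitely generated, and that maps from $L$ to permutation modules extend to $I$. Together with (B), this forces $L$ to be simple or zero. In this way noetherianity and self-injectivity come out of a single induction.

Section \ref{preliminaries} sets up the Nakayama functor and the standard modules. The three results above are proved in Section \ref{main result}. Section \ref{applications} contains the applications, and examples showing that neither (A) nor (B) can be omitted.

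\section{Preliminaries}\label{preliminaries}

\subsection{Notations}
Let $\Bbbk$ be a field and $D=\Hom_\Bbbk(-,\Bbbk)$. Let $G$ be an \emph{oligomorphic} group of permutations of a countably infinite set $\Omega$, meaning that $G$ has finitely many orbits on each $\Omega^n$. We assume that $G$ has no finite orbit on $\Omega$; this can be arranged by replacing $\Omega$ with its product with an infinite orbit. For a finite set $A\subset\Omega$, let $G_A$ and $G_{\{A\}}$ be its pointwise and setwise stabilizers. A subgroup is \emph{open} if it contains some $G_A$.

An action of an open subgroup on a set is \emph{finitary} if it has open stabilizers and finitely many orbits. This property is preserved by finite products and by restriction to open subgroups. In particular, an open subgroup has finitely many double cosets. Hence it lies in only finitely many subgroups, and its open normal subgroups have finite index. We shall use \emph{Neumann's lemma}: if a group acts with only infinite orbits and $F$ is a finite subset, then $gF\cap F=\emptyset$ for some $g$. See \cite{cameron} for these facts.

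All representations are over $\Bbbk$ and are \emph{smooth}, that is, vectors have open stabilizers. They form a Grothendieck category $\Rep(G)$, and $\rep(G)$ is the full subcategory of finitely generated ones. A \emph{permutation module} is the space $\Bbbk[X]$ with basis a finitary $G$-set $X$. A finitely generated representation is a quotient of a permutation module. So it has countable dimension and stays finitely generated over each open subgroup $U$. Restriction to $U$ has the exact left adjoint $\Ind_U^G$, and so preserves injectives. We put $H^i(U,M)=\Ext^i(\Bbbk[G/U],M)$. By Baer's argument, $J$ is injective as soon as $\Ext^1(M,J)=0$ for all $M\in\rep(G)$.

A finite set $A\subset\Omega$ is \emph{closed} if $G_A$ has no finite orbit outside $A$. Every finite set lies in a closed one, and $\emptyset$ is closed. Let $\C$ be the category of closed sets, whose morphisms are the restrictions of elements of $G$. A skeleton of $\C$ is an inwards finite, hom-finite EI-category in the sense of \cite{glx}, and finite-dimensionality of modules refers to a skeleton. Put $P_A=\Bbbk[G/G_A]$. A $G_B$-fixed vector of $P_A$ is supported on finite $G_B$-orbits, so for closed $A$ and $B$ we have
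\begin{equation}\label{homs}
\Hom(P_B,P_A)=(P_A)^{G_B}=\Bbbk\C(A,B).
\end{equation}
We consider three conditions, the last being weak elimination of imaginaries.
\begin{itemize}
\item[(A)] $H^i(U,P)=0$ for all $i>0$, all open $U$ and all permutation modules $P$.
\item[(B)] Every irreducible representation embeds in a permutation module.
\item[(W)] For all closed sets $A$ and $B$, the groups $G_A$ and $G_B$ generate $G_{A\cap B}$.
\end{itemize}

\subsection{Nakayama functor and generic modules}
We recall \cite[Proposition III.2.5]{gabriel}: if an exact functor $F:\mathcal A\to\mathcal B$ of abelian categories has a right adjoint with invertible counit, then it induces an equivalence $\mathcal A/\Ker(F)\simeq\mathcal B$.

Let $(P_i)$ be a family of objects in a $\Bbbk$-linear abelian category $\mathcal A$, such that $\bigoplus_i\Hom(M,P_i)$ is finite-dimensional for every $M$. Let $\mathscr D$ be the linear category with $\mathscr D(i,j)=\Hom(P_j,P_i)$. The \emph{Nakayama functor} of the family is
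\begin{equation*}
\nu:\mathcal A\to\mathscr D\fd,\qquad \nu(M)(i)=D\Hom(M,P_i).
\end{equation*}
Each $\nu(P_j)=D\mathscr D(-,j)$ is injective, and every finite-dimensional module embeds in a finite sum of these.

\begin{proposition}\label{formal}
If all $P_i$ are injective, then $\nu$ induces an equivalence $\mathcal A/\Ker(\nu)\simeq\mathscr D\fd$.
\end{proposition}
\begin{proof}
The functor $\nu$ is exact. By Yoneda's lemma, $\Hom(M,P_j)\to\Hom(\nu M,\nu P_j)$ is bijective. Hence each $W\in\mathscr D\fd$ is the kernel of $\nu(f)$ for some map $f$ between finite sums of the $P_j$. Put $K=\Ker f$. Then $\nu K\cong W$, and this isomorphism induces $\Hom(M,K)\cong\Hom(\nu M,W)$ for all $M$. So $\nu$ has a right adjoint with invertible counit.
\end{proof}

Applied to the representable modules of an EI-category, this formal argument already gives \cite[Theorem 3.6]{glx} over every field.

Let $\C'$ be a full subcategory of $\C$, closed under isomorphism, such that every finite subset of $\Omega$ lies in an object of $\C'$. For a $\C'$-module $V$ put $T(V)=\varinjlim V(B)$, the colimit being taken along inclusions. The functor $T$ takes values in $\Rep(G)$ and is exact. Its right adjoint is $S(M)(B)=M^{G_B}$, and $TS\cong\mathrm{id}$. Its kernel consists of the \emph{torsion} modules, in which every element is killed by some morphism. Thus $\Rep(G)$ is the quotient of the category of $\C'$-modules by the torsion modules, as in \cite{dllx}.

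Let $\C'\gen$ be the full subcategory of this quotient on the images of finitely generated modules. We identify it with $\rep(G)$. If $\C'$ is locally noetherian and its finitely generated torsion modules are finite-dimensional, then $\C'\gen=\C'\fg/\C'\fd$.

By \eqref{homs}, the family $(P_A)$ defines a functor
\begin{equation*}
\nu:\C\gen=\rep(G)\to\C\fd,\qquad \nu(M)(A)=D\Hom(M,P_A).
\end{equation*}
Since $S(P_A)=\Bbbk\C(A,-)$, the composite $\nu\circ T$ is the Nakayama functor of \cite{glx}. Also, $S$ preserves injectives. So if all $P_A$ are injective, then $\C$ is \emph{locally self-injective}: its representable modules are injective.

\subsection{Standard modules}
Let $U$ be open and let $C$ be its commensurator. All $U$-orbits on $C/U$ are finite, so $[C:U]<\infty$ and $C$ is its own commensurator.

\begin{definition}
An open subgroup is \emph{full} if it is its own commensurator. A \emph{standard module} is a representation $I(C,\sigma)=\Ind_C^G\sigma$, where $C$ is full and $\sigma$ is a finite-dimensional irreducible representation of $C$. For full subgroups, we write $C'\preceq C$ if $C$ has a finite orbit on $G/C'$.
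\end{definition}

\begin{lemma}\label{standard}
(1) The relation $\preceq$ is a partial order on conjugacy classes of full subgroups, and each class has finitely many classes below it.

(2) If $f:I(C,\sigma)\to I(C',\sigma')$ is nonzero, then $C'\preceq C$. If moreover $C'$ is conjugate to $C$, then $f$ is an isomorphism.

(3) For $M\in\rep(G)$, the space $\bigoplus_I\Hom(M,I)$ is finite-dimensional, where $I$ runs over the isomorphism classes of standard modules.
\end{lemma}
\begin{proof}
For a point $x$ with open stabilizer and a finitary $G$-set $Y$, let $Y(x)$ be the finite set of points of $Y$ with finite $G_x$-orbit. If $y\in Y(x)$, then $Z(y)\subseteq Z(x)$ for every $Z$. So $\preceq$ is transitive.

Let $X=G/C$ with $C$ full, and let $x'\in X(x)$. The sets $X(x')\subseteq X(x)$ have the same size, so $x\in X(x')$. Thus $G_x$ and $G_{x'}$ are commensurable, and $x'=x$. Hence $X(x)=\{x\}$. Now let $Y=G/C'$ with $C'$ full, and suppose that $y\in Y(x)$ and $X(y)\neq\emptyset$. Then $X(y)=\{x\}$, so $G_x$ and $G_y$ are commensurable, and therefore equal. This proves antisymmetry.

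Next let $X=G/U$ with $U$ any open subgroup. We claim that only finitely many $Y=G/C$ with $C$ full, up to isomorphism, have $Y(x)\ne\emptyset$ for $x\in X$. Put
\begin{equation*}
R_Y=\{(x,x')\in X\times X : Y(x)\cap Y(x')\neq\emptyset\}.
\end{equation*}
There are finitely many invariant subsets of $X\times X$. So it suffices to show that $R_Y=R_{Y'}\ne\emptyset$ implies $Y\cong Y'$. Choose $y\in Y(x)$. By Neumann's lemma there is $g\in G_y$ such that $Y'(x)\cap Y'(gx)\subseteq Y'(y)$. Since $(x,gx)\in R_Y=R_{Y'}$, the set $Y'(y)$ is nonempty. By symmetry and the antisymmetry of $\preceq$, we get $Y\cong Y'$. The claim follows, and so does (1).

Write $I(C',\sigma')=\bigoplus_{y\in Y}\sigma'_y$ with $Y=G/C'$. A vector fixed by a subgroup of finite index in $G_x$ is supported on $Y(x)$. Applying this to $f(\sigma)$ gives $C'\preceq C$. If $C'=C$, it gives $f(\sigma)\subseteq\sigma'$, and (2) follows from Schur's lemma.

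For (3) we may take $M=\Bbbk[G/U]$. The space $I(C',\sigma')^U$ is supported on $Y(x)$, where $G_x=U$, so it is finite-dimensional. If it is nonzero, there are finitely many choices for $Y$ and for a point $y\in Y(x)$ such that $\sigma'_y$ has a nonzero vector fixed by $U\cap G_y$. The stabilizer of this vector is a subgroup of finite index in $G_y$ containing $U\cap G_y$. There are finitely many such subgroups, and so finitely many choices for $\sigma'_y$.
\end{proof}

\begin{lemma}\label{maschke}
Suppose that $H^1(U,\Bbbk)=0$ for all open $U$. Then:

(1) Whenever $N$ is open and normal in $U$, the order of $U/N$ is invertible in $\Bbbk$.

(2) If $\sigma$ is a finite-dimensional representation of an open subgroup $U$, then $\Ind_U^G\sigma$ is a direct summand of a permutation module. Every permutation module is a finite sum of standard modules.

(3) If {\rm (W)} holds, every permutation module is a direct summand of a finite sum of modules $P_A$.
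\end{lemma}
\begin{proof}
If $p=\operatorname{char}\Bbbk$ divides $|U/N|$, then some open subgroup $U'$ has a smooth quotient $\mathbb Z/p$, and $H^1(U',\Bbbk)\ne0$. This proves (1). Part (2) follows from Maschke's theorem and the equality $\Bbbk[G/U]=\Ind_C^G\Bbbk[C/U]$, where $C$ is the commensurator of $U$. Under (W) there is a least closed set $A$ with $G_A\subseteq U$. It is $U$-stable, so $G_A$ is normal in $U$. By (1), $\Bbbk[G/U]$ is a summand of $P_A$.
\end{proof}

\section{Main result}\label{main result}

\subsection{Cohomology of open subgroups}
Let $U$ be open and let $Z$ be a nonempty finitary $U$-set. Let $C^n(U,Z;M)$ be the space of $U$-equivariant maps $Z^{n+1}\to M$, with the usual alternating differential. We call $M$ \emph{flabby} if all these complexes are exact in positive degrees. The first part of the next lemma is Cartan's criterion from sheaf theory.

\begin{lemma}\label{cartan}
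(1) If $M$ is flabby, then $H^i(U,M)=0$ for all $i>0$ and all open $U$.

(2) Let $J$ be a direct sum of injectives, and $\sigma$ a finite-dimensional representation of an open subgroup $U$. Then $\Ext^i(\Ind_U^G\sigma,J)=0$ for all $i>0$.
\end{lemma}
\begin{proof}
Injectives are flabby, because $\Bbbk[Z^{\bullet+1}]$ is a resolution of $\Bbbk$. Let $M$ be flabby, and choose an exact sequence $0\to M\to E\to M'\to0$ with $E$ injective. Lift $m'\in (M')^U$ to $e\in E$, and put $Z=Ue$. The cocycle $(z_0,z_1)\mapsto z_1-z_0\in M$ is the coboundary of some $b$. Then $z-b(z)$ is independent of $z\in Z$, and it is a $U$-fixed lift of $m'$. Hence $H^1(U,M)=0$ for all open $U$. It follows that each $C^\bullet(U,Z;-)$ preserves the exactness of our sequence, so $M'$ is flabby. Dimension shifting gives (1).

The complexes $C^\bullet(U,Z;-)$ commute with direct sums, since $Z^{n+1}$ has finitely many orbits. So direct sums of injectives are flabby. Now $\Ext^i(\Ind_U^G\sigma,J)=H^i(U,D\sigma\otimes J)$, and $D\sigma\otimes J$ is a direct sum of injective representations of $U$. Thus (2) follows from (1), applied to the group $U$.
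\end{proof}

For a class $\mathcal F$ of representations, let ${}^\perp\mathcal F$ be the class of all $M$ such that $\Ext^i(M,J)=0$ for all $i>0$, whenever $J$ belongs to $\mathcal F$ \emph{or is a direct sum of injectives}. It is closed under extensions, direct summands and kernels of epimorphisms. The next lemma, a variant of the Bass--Papp argument, replaces the noetherian hypothesis.

\begin{lemma}\label{fingen}
If $M$ is finitely generated and $M/L\in{}^\perp\mathcal F$, then $L$ is finitely generated.
\end{lemma}
\begin{proof}
Otherwise $L$, which has countable dimension, is the union of a strictly increasing chain $L_1\subset L_2\subset\cdots$. Embed $L/L_n$ in an injective $E_n$. The resulting map $L\to\bigoplus_nE_n$ has all components nonzero. It extends to $M$, because $\Ext^1(M/L,\bigoplus_nE_n)=0$. But the image of $M$ lies in a finite subsum, a contradiction.
\end{proof}

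We call $G$ \emph{amenable} if, for all $U$ and $Z$ as above, there is a $U$-invariant finitely additive probability measure on the subsets of $Z$ with open stabilizer. We call $G$ \emph{extremely amenable} if the measure can be chosen with values in $\{0,1\}$. Groups that have these properties in the usual topological sense have them in this sense, since they pass to open subgroups.

\begin{proposition}\label{amenable}
Condition {\rm (A)} holds if $G$ is amenable and $\operatorname{char}\Bbbk=0$, or if $G$ is extremely amenable and $\Bbbk$ is arbitrary.
\end{proposition}
\begin{proof}
We show that $\Bbbk[X]$ is flabby. The complex $C^\bullet(U,Z;\Bbbk[X])$ is obtained from the prime field by extension of scalars, so in the first case we may take $\Bbbk=\R$. Given a cocycle $c$ of degree $n>0$, define functions on $X$ by
\begin{equation*}
b(z_1,\dots,z_n)(x)=\int_Z c(z,z_1,\dots,z_n)(x)\,dz.
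\end{equation*}
The integrand is invariant under an open subgroup, so the integral is a finite sum. Clearly $b$ is equivariant and $db=c$. It remains to see that the values of $b$ have finite support.

The values of $c$ lie in finitely many orbits. In the first case their $\ell^1$-norms are therefore bounded, so each value of $b$ lies in $\ell^1(X)$. It is also fixed by an open subgroup, which has finitely many orbits on $X$. Hence it has finite support. In the second case the values of $c$ have supports of bounded size, and the same bound holds for $b$.
\end{proof}

\subsection{An equivalence of categories}
Let $\mathscr H$ be the linear category attached to the family of standard modules, taken up to isomorphism.

\begin{theorem}\label{criterion}
Over any field, the following statements are equivalent:
\begin{enumerate}
\item Conditions {\rm (A)} and {\rm (B)} hold.
\item Every permutation module is injective and of finite length, and every finitely generated representation embeds in a permutation module.
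\end{enumerate}
If they hold, then $\C$ is locally self-injective, the socles of the standard modules list the irreducible representations without repetition, and the Nakayama functor of the standard modules is an equivalence $\rep(G)\simeq\mathscr H\fd$.
\end{theorem}
\begin{proof}
Clearly (2) implies (1). Assume (1), and let $\mathcal F$ be the class of permutation modules. By (A) and Lemmas \ref{maschke} and \ref{cartan}, the standard modules lie in ${}^\perp\mathcal F$. We prove by induction along $\preceq$ that each $I=I(C,\sigma)$ has finite length, with all composition factors in ${}^\perp\mathcal F$.

Let $L$ be the common kernel of all maps $I\to I(C',\sigma')$ with $C'$ strictly below $C$. By Lemma \ref{standard}(3), $I/L$ embeds in a finite sum of such modules. By induction it has finite length, with composition factors in ${}^\perp\mathcal F$. Hence $I/L\in{}^\perp\mathcal F$, and so $L\in{}^\perp\mathcal F$. By Lemma \ref{fingen}, $L$ is finitely generated.

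Suppose that $L\neq0$, and choose a maximal subrepresentation $N\subset L$. By (B) and Lemma \ref{maschke}(2), there is a nonzero map from $L/N$ to a standard module $I'=I(C',\sigma')$. Since $\Ext^1(I/L,I')=0$, the composite $L\to I'$ extends to a map $f:I\to I'$. As $f(L)\neq0$, the group $C'$ is not strictly below $C$. By Lemma \ref{standard}(2), $f$ is an isomorphism. But $f(N)=0$, so $N=0$ and $L$ is irreducible. This completes the induction.

Every $M\in\rep(G)$ is a quotient of a finite sum of standard modules. So $M$ has finite length and lies in ${}^\perp\mathcal F$. Hence permutation modules are injective. By (B), the socle of $M$ embeds in a permutation module, and any extension of this embedding to $M$ is injective. This proves (2).

By Lemma \ref{standard}(2), the standard modules are now indecomposable injectives, and every irreducible representation embeds in one of them. The remaining assertions follow from this and Proposition \ref{formal}.
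\end{proof}

\begin{theorem}\label{main}
Over any field, $\nu:\C\gen\to\C\fd$ is an equivalence if and only if {\rm (A)}, {\rm (B)} and {\rm (W)} hold.
\end{theorem}
\begin{proof}
Assume the three conditions. By Theorem \ref{criterion} and Lemma \ref{maschke}(3), the category $\rep(G)$ is abelian, the $P_A$ are injective, and $\Ker(\nu)=0$. So Proposition \ref{formal} applies.

Conversely, let $\nu$ be an equivalence. A chain of finitely generated subrepresentations of $M\in\rep(G)$ gives a chain of subobjects of $\nu(M)$, so its length is bounded. Hence $\rep(G)$ is closed under subrepresentations. The $\nu(P_A)$ are injective and cogenerate $\C\fd$. So the $P_A$ are injective, and every $M\in\rep(G)$ embeds in a finite sum of them. In particular (B) holds.

Let $U=\langle G_A,G_B\rangle$ with $A$ and $B$ closed. By \eqref{homs}, a $U$-fixed vector of any $P_E$ is fixed by $G_{A\cap B}$. The same is then true in $\Bbbk[G/U]$, so $G_{A\cap B}\subseteq U$. This is (W). Finally, $\Bbbk=P_\emptyset$ is injective. By Lemma \ref{maschke}(3) all permutation modules are injective, and (A) follows.
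\end{proof}

\subsection{Groups with EPPA}

\begin{definition}
The group $G$ has \emph{EPPA} if, for all finite sets $F\subset G$ and $A\subset\Omega$, there is a finite set $B\supseteq A$ such that each element of $F$ agrees on $A$ with an element of $G_{\{B\}}$.
\end{definition}

For the automorphism group of a homogeneous structure, this is the usual extension property. It holds whenever $G$ has a dense locally finite subgroup.

The next lemma can be deduced from Tsankov's theorem \cite{tsankov}. We include a short proof by the method of weak closures, for which see \cite{ch}.

\begin{lemma}\label{hilbert}
Let $M$ be a real representation generated by a vector $v$. Suppose that $M$ has an invariant positive semidefinite symmetric form with $\langle v,v\rangle=1$. Then $M$ has a nonzero map to a permutation module.
\end{lemma}
\begin{proof}
Let $H$ be the associated separable Hilbert space, and let $K\subset H$ be the weak closure of $Gv$. It is weakly compact and $G$-stable. The numbers $\langle gv,hv\rangle$ form a finite set $\Lambda$, since $G_v$ has finitely many double cosets. By weak continuity in each variable in turn, $\langle w,w'\rangle\in\Lambda$ for all $w,w'\in K$. So distinct points of $K$ are at distance at least some $\epsilon>0$.

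Choose a nonzero $w\in K$ of minimal norm, and put $Y=Gw$. Some $m\in M$ lies within $\epsilon/2$ of $w$, and then $G_m$ fixes $w$. So $Y$ is finitary.

Suppose that $\langle v,y\rangle\neq0$ for infinitely many $y\in Y$. Then there are distinct $y_n\in Y$ with the same nonzero value $\langle v,y_n\rangle$, converging weakly to some $u\in K$. We have $u\ne0$, so $\|u\|\geqslant\|w\|=\|y_n\|$. Hence $y_n\to u$ in norm, which is impossible. Therefore $m\mapsto\sum_{y\in Y}\langle m,y\rangle\,y$ is a well-defined map $M\to\R[Y]$. It is nonzero because the image of $M$ is dense in $H$.
\end{proof}

\begin{theorem}\label{eppa}
Suppose that $G$ has EPPA and $\operatorname{char}\Bbbk=0$. Then {\rm (A)} and {\rm (B)} hold, and so do all conclusions of Theorem \ref{criterion}. In particular, $\nu:\C\gen\to\C\fd$ is an equivalence if and only if {\rm (W)} holds.
\end{theorem}
\begin{proof}
The pairs $\lambda=(F,A)$ form a directed set. For each of them choose $B$ as in the definition, and put $\Gamma_\lambda=G_{\{B\}}$. Limits will be taken along an ultrafilter containing all final segments. Given $g\in G$ and finitely many points with open stabilizers, for all large $\lambda$ these points have finite $\Gamma_\lambda$-orbits, and some element of $\Gamma_\lambda$ acts on them as $g$ does.

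Let $Z$ be a finitary $U$-set and $z\in Z$. The limit of the uniform measures on the finite sets $(U\cap\Gamma_\lambda)z$ is $U$-invariant on subsets with open stabilizer. So $G$ is amenable, and (A) holds by Proposition \ref{amenable}.

We prove (B) first over $\Q$. Let $M$ be irreducible and $0\ne v\in M$. For large $\lambda$, the group $\Gamma_\lambda$ acts through a finite quotient on the span $M_\lambda$ of $\Gamma_\lambda v$ in $\R\otimes M$. Choose an invariant inner product on $M_\lambda$ with $\|v\|=1$. For each $g\in G$ and all large $\lambda$, the vector $gv$ lies in $\Gamma_\lambda v$ and so has norm $1$. Thus each vector of $\R\otimes M$ lies in $M_\lambda$ for large $\lambda$, with bounded norm. The limit of these inner products is a $G$-invariant positive semidefinite form with $\langle v,v\rangle=1$. Lemma \ref{hilbert} gives a nonzero map $M\to\R[Y]$, and $\R[Y]$ is a direct sum of copies of $\Q[Y]$. This proves (B) over $\Q$.

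Now let $M$ be irreducible over any field $\Bbbk$ of characteristic zero. By Theorem \ref{criterion} over $\Q$, a nonzero cyclic $\Q G$-submodule of $M$ embeds in some $\Q[X]$, and the embedding extends to a $\Q G$-map $\phi:M\to\Q[X]$. Sending $m$ to $t\mapsto\phi(tm)$ defines a nonzero $\Bbbk G$-map $M\to\Hom_\Q(\Bbbk,\Q[X])$. Since $\phi(\Bbbk m)$ lies in the finite-dimensional space $\Q[X]^{G_m}$, the image is contained in $\Hom_\Q(\Bbbk,\Q)\otimes_\Q\Q[X]$. This is a direct sum of copies of $\Bbbk[X]$, so (B) holds over $\Bbbk$.
\end{proof}

\subsection{Groups with no algebraicity}
We say that $G$ has \emph{no algebraicity} if every finite subset of $\Omega$ is closed.

{\bf In this subsection, $G$ has no algebraicity and satisfies (W), and $\Bbbk$ is arbitrary.}

By (W), for each vector $v$ of a representation $M$ there is a least finite set $\supp v$ whose pointwise stabilizer fixes $v$. For $a\in\Omega$ and a finite set $A$, put
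\begin{equation*}
M_a=\{v\in M: a\notin\supp v\},\qquad \Delta_AM=M\Big/\sum_{a\in A}M_a .
\end{equation*}
Each $M_a$ is a subspace, and $\Delta_AM$ is a representation of $G_{\{A\}}$. This is an analogue of the iterated derivative of an $\FI$-module \cite{cefn}. The \emph{degree} of $M$ is the supremum of the $|A|$ with $\Delta_AM\neq0$, and $\deg 0=-1$. A finitely generated representation is spanned by vectors with supports of bounded size, so it has finite degree.

We need operators modelled on the cogs of \cite{bfkm, ybk}. Let $A=\{a_1,\dots,a_d\}$, and let $E\supseteq A$ be finite. Choose successively $g_j\in G$ fixing the set $E\cup\{a_1',\dots,a_{j-1}'\}$ pointwise except for $a_j$, and sending $a_j$ to a point $a_j'$ outside this set. Put
\begin{equation*}
\partial=(1-g_d)\cdots(1-g_1)=\sum_{J\subseteq\{1,\dots,d\}}(-1)^{|J|}g_J .
\end{equation*}
On $E$, the element $g_J$ replaces $a_j$ by $a_j'$ for $j\in J$, and fixes all other points. Hence, for $v\in M$ with $\supp v\subseteq E$,
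\begin{equation}\label{cog}
\partial v-v\in\sum_{a\in A}M_a,\qquad\text{and}\qquad \partial v=0\ \text{ if }A\not\subseteq\supp v .
\end{equation}

\begin{lemma}\label{derivative}
(1) The functor $\Delta_A$ is exact.

(2) There is a natural isomorphism $\Hom_G(M,P_A)\cong\Hom_{G_A}(\Delta_AM,\Bbbk)$.

(3) If $|A|\geqslant\deg M$, then $G_A$ acts trivially on $\Delta_AM$.
\end{lemma}
\begin{proof}
(1) Let $N\subseteq M$ and $w\in(M/N)_a$. Translating a lift of $w$ by a suitable element of $G_{\supp w}$, we obtain a lift whose support avoids $a$. So $M_a\to(M/N)_a$ is surjective, and $\Delta_A$ is right exact. Next let $v\in N$ be of the form $\sum_{a\in A}u_a$ with $u_a\in M_a$. Choose $E$ containing $A$ and the supports of the $u_a$. Then $\partial v=0$, so \eqref{cog} applied in $N$ gives $v\in\sum_{a\in A}N_a$. Thus $\Delta_AN\to\Delta_AM$ is injective.

(2) Given a map $M\to P_A$, take the coefficient of the coset $G_A$. This is a $G_A$-invariant functional, and by \eqref{homs} it kills $M_a$ for $a\in A$. Conversely, such a functional $\ell$ defines the map $v\mapsto\sum_{gG_A}\ell(g^{-1}v)\,gG_A$. The sum is finite, since its nonzero terms have $gA\subseteq\supp v$.

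(3) Let $w\in\Delta_AM$. By (W) there is a least finite set $B\supseteq A$ such that $G_B$ fixes $w$. Suppose that $b\in B\setminus A$. Since $\Delta_{A\cup\{b\}}M=0$, the class $w$ has a representative in $M_b$. This contradicts the minimality of $B$.
\end{proof}

For a finite-dimensional representation $\sigma$ of $\Aut(A)=G_{\{A\}}/G_A$, write $I(A,\sigma)=\Ind_{G_{\{A\}}}^G\sigma$. Its vectors have components $v_{A'}$ indexed by the translates $A'$ of $A$, and $\supp v$ is the union of the $A'$ with $v_{A'}\ne0$. So $\Delta_BI(A,\sigma)$ is the sum of the components with $A'\supseteq B$.

\begin{proposition}\label{induction}
(1) Every finitely generated representation has finite length. It belongs to every class ${}^\perp\mathcal F$ that contains all $I(A,\sigma)$.

(2) If $\sigma$ is irreducible, then $I(A,\sigma)$ has an irreducible socle $L(A,\sigma)$. Every irreducible representation is isomorphic to $L(A,\sigma)$ for a pair $(A,\sigma)$ that is unique up to isomorphism.
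\end{proposition}
\begin{proof}
By Lemma \ref{cartan}(2), the class ${}^\perp\emptyset$ contains all $I(A,\sigma)$. Fix any $\mathcal F$ with this property. We prove (1) by induction on the degree $d$, starting from the zero representation.

First let $I=I(A,\sigma)$ with $|A|=d$ and $\sigma$ irreducible, and fix $0\neq u\in\sigma$. A nonzero subrepresentation $N$ contains a vector $v$ with $v_A=u$. Hence $\Delta_AN=\sigma$ and $\deg(I/N)<d$. Form $\partial$ with $E=\supp v$. By \eqref{cog}, $N$ contains $\partial v=\partial u\neq0$. The vector $\partial u$ depends only on the tuple $(a_1',\dots,a_d')$, and the subrepresentation that it generates depends only on the $G_A$-orbit of this tuple. So there is a finite list of nonzero subrepresentations of $I$ such that every nonzero subrepresentation contains one of them.

A minimal member $L$ of this list is irreducible. The quotient $I/L$ has finite length by induction, so $I$ has finite length. Moreover $L$ is the socle of $I$, because $\Delta_A$ is exact and takes every nonzero subrepresentation onto $\sigma$. By exactness of $\Ind$, the module $I(A,\sigma)$ has finite length for every finite-dimensional $\sigma$ when $|A|=d$.

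Now let $M$ be finitely generated of degree $d$. For $|A|=d$, the space $\Delta_AM$ is finitely generated over $G_A$, which acts trivially by Lemma \ref{derivative}(3). So it is finite-dimensional. Consider the natural map
\begin{equation*}
\eta:M\longrightarrow I'=\bigoplus_{|A|=d}\Delta_AM .
\end{equation*}
Its target is a finite sum of modules $I(A,\sigma)$ with $|A|=d$. The map $\Delta_B\eta$ is bijective for $|B|\geqslant d$, so the kernel and cokernel of $\eta$ have degree less than $d$. The cokernel is finitely generated, so it lies in ${}^\perp\mathcal F$ by induction. Hence so does the image of $\eta$. By Lemma \ref{fingen}, the kernel is finitely generated. By induction it has finite length and lies in ${}^\perp\mathcal F$. Therefore the same is true of $M$, and (1) is proved.

If $M$ is irreducible, then $\eta$ is injective. Filtering $I'$, we see that $M$ embeds in some $I(A,\sigma)$ with $\sigma$ irreducible. The pair is recovered from $M$, since $|A|=\deg M$, the translates of $A$ are the only sets of this size with nonzero derivative, and $\sigma=\Delta_AM$.
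\end{proof}

\begin{theorem}\label{relational}
Suppose that $G$ has no algebraicity and satisfies {\rm (W)}. Over any field, every object of $\C\gen$ has finite length, the simple objects are the $L(A,\sigma)$, and {\rm (B)} holds. Moreover, the following statements are equivalent:
\begin{enumerate}
\item The functor $\nu:\C\gen\to\C\fd$ is an equivalence.
\item The trivial representation $\Bbbk$ is injective.
\item $H^i(U,\Bbbk)=0$ for all $i>0$ and all open $U$.
\end{enumerate}
They hold if $G$ is amenable and $\operatorname{char}\Bbbk=0$, or if $G$ is extremely amenable.
\end{theorem}
\begin{proof}
An irreducible $\sigma$ embeds in the regular representation of $\Aut(A)$, so $L(A,\sigma)\subseteq P_A$. The first assertions thus follow from Proposition \ref{induction}.

$(1)\Rightarrow(3)$ This follows from Theorem \ref{main}.

$(3)\Rightarrow(2)$ By Lemmas \ref{maschke}(2) and \ref{cartan}(2), all $I(A,\sigma)$ lie in ${}^\perp\{\Bbbk\}$. By Proposition \ref{induction}(1), so do all finitely generated representations.

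$(2)\Rightarrow(1)$ The trivial representation of each $G_A$ is injective. So $P_A$ is injective by Lemma \ref{derivative}(1) and (2). A nonzero $M\in\rep(G)$ has an irreducible quotient, which embeds in some $P_A$. Hence $\Ker(\nu)=0$, and Proposition \ref{formal} applies.

The last assertion follows from Proposition \ref{amenable}.
\end{proof}

\section{On classical groups and relational structures}\label{applications}

\subsection{Formed spaces}
A \emph{formed space} is a finite-dimensional space over a finite field $\F_q$ with a possibly degenerate form. The form is of one fixed type: zero, alternating, hermitian or quadratic. As a fifth type we allow pairs of spaces with a bilinear pairing between them; subspaces and maps are then also taken in pairs. Morphisms are the injective linear maps preserving the form. The zero type gives $\VI_q$. Let $\overline{\SI}_q$ and $\overline{\VIC}_q$ be the categories of the alternating and the fifth type. Their nondegenerate objects form the categories $\SI_q$ and $\VIC_q$ of Putman and Sam \cite{ps}.

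Let $V$ be an orthogonal sum of countably many hyperbolic planes of the given type, or a space of countable dimension for the zero type. Let $G$ be its automorphism group, acting on the nonzero vectors (of either space, for the fifth type). Then $V$ is an increasing union of finite orthogonal summands $V_n$, and every formed space embeds in some $V_n$. By Witt's theorem, an isomorphism between subspaces of $V_n$ extends to an automorphism of $V_n$. It follows that $G$ is oligomorphic and has EPPA. It also follows that every extension of a finite subspace of $V$ can be realized in $V$ over that subspace. So the closed sets correspond to the finite subspaces, and $\C$ is equivalent to the category of formed spaces.

\begin{lemma}\label{forms}
These groups satisfy {\rm (W)}.
\end{lemma}
\begin{proof}
Let $A$ and $B$ be finite subspaces. Put $E=A\cap B$ and $H=\langle G_A,G_B\rangle$, and write $B=E\oplus W$. First let $g\in G_E$ satisfy $gA\cap A=E$. Extend the forms on $A+gA$ and on $W$ to the abstract direct sum $(A+gA)\oplus W$ by
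\begin{equation*}
\langle a+ga',w\rangle=\langle a+a',w\rangle\qquad(a,a'\in A,\ w\in W).
\end{equation*}
Here we use the polar form in the quadratic case. The rule is well defined because $g$ fixes $gA\cap A$ pointwise. Realize this space in $V$ over $A+gA$, and let $W'$ be the image of $W$. Some element of $G_A$ carries $B$ to $B'=E+W'$, so $G_{B'}\subseteq H$. The isomorphism $g\oplus\mathrm{id}:A\oplus W'\to gA\oplus W'$ extends to an element $h\in G_{B'}$. Hence $g\in hG_A\subseteq H$.

For arbitrary $g\in G_E$, choose $g_1\in G_E$ with $g_1A\cap(A+gA)=E$. The first case applies to both $g_1$ and $g_1^{-1}g$, so $g\in H$.
\end{proof}

\begin{theorem}\label{classical}
Let $\C$ be $\FI_\Gamma$ for a finite group $\Gamma$, or the category of formed spaces of any of the five types. Then $\nu:\C\gen\to\C\fd$ is an equivalence if and only if $\operatorname{char}\Bbbk=0$. In characteristic zero there are equivalences
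\begin{align*}
\SI_q\fg/\SI_q\fd&\xrightarrow{\quad\sim\quad}\overline{\SI}_q\fd,\\
\VIC_q\fg/\VIC_q\fd&\xrightarrow{\quad\sim\quad}\overline{\VIC}_q\fd .
\end{align*}
\end{theorem}
\begin{proof}
For $\FI_\Gamma$ take $G=\Gamma\wr S_\infty$ acting on $\Gamma\times\mathbb N$; here EPPA and (W) are clear. In characteristic zero the first assertion follows from Theorem \ref{eppa} and Lemma \ref{forms}. Every prime divides the order of some $\Aut(A)$, so (A) fails in positive characteristic by Lemma \ref{maschke}(1).

Let $\C'$ be $\SI_q$ or $\VIC_q$. Every finite subspace lies in an object of $\C'$, so $\C'\gen=\rep(G)=\C\gen$. The category $\C'$ is locally noetherian \cite{ps}. Its objects are determined by their dimension, and the automorphism group of the target acts transitively on each set of morphisms. So finitely generated torsion modules are finite-dimensional, and $\C'\gen=\C'\fg/\C'\fd$.
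\end{proof}

The degenerate spaces are needed here. The Nakayama functor of $\SI_q$ or $\VIC_q$ itself is obtained by restricting $\nu(M)$ to nondegenerate spaces. It therefore kills the simple generic modules indexed by degenerate ones.

\subsection{Relational structures}
Suppose that $G$ has no algebraicity. Then (W) holds provided that each $G_E$ is primitive on each of its orbits in $\Omega\setminus E$. Indeed, $G_{E\cup\{a\}}$ and $G_{E\cup\{b\}}$ then generate $G_E$ for distinct $a,b\notin E$. Downward induction now gives $G_E\subseteq\langle G_A,G_B\rangle$ for all $E$ between $A\cap B$ and $A\cup B$.

This applies to the Fra\"iss\'e limit of a free amalgamation class, with or without a generic linear order. Suppose that an invariant equivalence relation on a $G_E$-orbit relates two distinct points $a$ and $a'$. Amalgamating two copies of $a$ freely over $E\cup\{a'\}$ gives two equivalent points that are free over $E$. Any two points of the orbit are free over $E$ from a common third point, which in the ordered case can be taken larger than both. So the relation is universal. Primitivity is immediate for the generic tournament and for the dense cyclic order. For the generic partial order, (W) is proved in \cite[Section 9]{snowden}.

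\begin{corollary}
Let $\C$ be the category of finite structures and embeddings in one of the following classes. Then the objects of $\C\gen$ have finite length over every field.
\begin{enumerate}
\item A free amalgamation class in a finite relational language, such as graphs, $K_n$-free graphs or $r$-uniform hypergraphs. Here $\nu$ is an equivalence if and only if $\operatorname{char}\Bbbk=0$.
\item The class of all linearly ordered structures from a class as in {\rm (1)}. Here $\nu$ is an equivalence over every field.
\item Tournaments. Here $\nu$ is an equivalence in characteristic zero.
\item Partial orders.
\end{enumerate}
\end{corollary}
\begin{proof}
These classes have strong amalgamation, so $G$ has no algebraicity and Theorem \ref{relational} applies. In (1) the group has EPPA \cite{ho}, and every symmetric group occurs as some $\Aut(A)$. In (2) the group is extremely amenable \cite{nr, kpt}, and in (3) it is amenable \cite{akl}.
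\end{proof}

\subsection{Limits of the equivalence}
One might hope that amenability alone, or finite length alone, implies the conclusions of Theorem \ref{criterion}. Both hopes fail over every field.

\begin{example}
Let $G$ be the automorphism group of the dense cyclic order. By Theorem \ref{relational}, permutation modules have finite length and (B) holds. Let $M$ be the span of the indicator functions of proper half-open arcs. An invariant functional on $M$ takes the same value $t$ on all arcs, so its value on the constant function $1$ equals both $2t$ and $3t$. Hence the inclusion $\Bbbk\subset M$ does not split, and (A) fails.
\end{example}

\begin{example}
Let $G$ be the automorphism group of the countable atomless Boolean algebra $\mathcal B$ with its canonical generic order. It is extremely amenable \cite{kpt}, so (A) holds. Let $K$ be the Stone space of $\mathcal B$. Let $\phi_n$ be the linear map on $\Bbbk[\mathcal B]$ sending $b$ to the indicator function of $b^n\subseteq K^n$. Restricting to a diagonal shows that $\Ker\phi_{n+1}\subseteq\Ker\phi_n$. If $b_1,\dots,b_{n+1}$ are disjoint and nonzero, then $\sum_J(-1)^{|J|}\big[\bigvee_{j\in J}b_j\big]$ is killed by $\phi_n$ but not by $\phi_{n+1}$. So $\Bbbk[\mathcal B]$ has infinite length, and (B) fails.
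\end{example}

We do not know whether (A) can be replaced in Theorem \ref{criterion} by the injectivity of the trivial representation, as it can in Theorem \ref{relational}. Our results also leave open whether permutation modules have finite length for every homogeneous structure in a finite relational language.

\end{document}
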